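\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sym}{\mathcal{S}}
\newcommand{\SD}{\mathrm{SD}}
\newcommand{\fano}[2]{\mathbf{F}_{#1}(#2)}
\newcommand{\Fk}{\fano{k}{\SD_n^r}}
\newcommand{\comp}[2]{\mathbf{C}_{#1}(#2)}
\newcommand{\NN}{\mathbf{N}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}

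\title[Components of Fano schemes of symmetric matrices]{Irreducible components of Fano schemes of symmetric matrices of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Fk$ be the Fano scheme of $(k+1)$-dimensional spaces of symmetric $n\times n$ matrices of rank less than $r$.
Mokhtar showed that for $k=1$ its irreducible components are the loci of nested compression spaces, conjectured that these loci are components for every $k$, and asked for which $k$ there are other points.
We prove the conjecture and answer the question for all $n$ and $r$.
In particular, we find the largest dimension of a non-compression space and classify the spaces that attain it.
We also show that every component of a Hilbert scheme of $\PP^k$ containing a reduced subscheme of codimension at least two gives a component of $\fano{k}{\SD_n^n}$ for large $n$.
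Our method also finds the largest dimension of a non-compression space of rectangular matrices, for every rank.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
We work over an algebraically closed field $\KK$ in which $2\neq0$, and we fix integers $3\leq r\leq n$ and $k\geq1$.
Write $\sym_n$ for the space of symmetric $n\times n$ matrices and $\SD_n^r\subseteq\PP(\sym_n)$ for the variety defined by the $r\times r$ minors.
A point of the Fano scheme $\Fk$ is a $(k+1)$-dimensional subspace $Q\subseteq\sym_n$ all of whose members have rank less than $r$.

The simplest reason for such a rank bound is a large block of zeros.
Let $0\leq s\leq s_{\max}=\lfloor\frac{r-1}{2}\rfloor$.
Following Mokhtar~\cite{mokhtar}, call $Q$ a \emph{nested $s$-compression space} if there are subspaces
\begin{equation}\label{eq:flag}
U\subseteq W\subseteq\KK^n,\qquad \dim U=s+1+n-r,\qquad \dim W=n-s,
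\end{equation}
that are orthogonal for every member of $Q$.
Call $Q$ a \emph{compression space} if this holds for some $s$.
The nested $s$-compression spaces form a closed irreducible subset $\comp{k}{s}$ of $\Fk$, which is non-empty exactly when
\[
k\leq\kappa(s)=s(s+1+n-r)+\binom{r-s}{2}-1 .
\]
The non-empty $\comp{k}{s}$ are distinct~\cite[Corollary 5.8]{mokhtar}.

Mokhtar proved that the irreducible components of the Fano scheme of lines are exactly the loci $\comp{1}{s}$~\cite[Theorem 1.11]{mokhtar}.
That paper ends with three problems about $k>1$~\cite[\S7]{mokhtar}.
The first is the conjecture that $\comp{k}{s}$ is always a component.
The second asks for the smallest and the largest $k$ at which there is a non-compression point.
The third asks for a list of all components.
We settle the first two.
We solve the third for $r\leq5$ and for $k$ at or above an explicit threshold, and we show that in general it contains the corresponding problem for Hilbert schemes of reduced subschemes.

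\subsection{Main results}
Our first result, proved in \S\ref{sec:compression}, is the conjecture.

\begin{theorem}\label{thm:conjecture}
For all $0\leq s\leq s_{\max}$ and $1\leq k\leq\kappa(s)$, the locus $\comp{k}{s}$ is an irreducible component of $\Fk$.
\end{theorem}

Combined with Mokhtar's tangent space computations, it decides when the scheme is reduced.

\begin{corollary}\label{cor:reduced}
The scheme $\Fk$ is generically non-reduced along every non-empty $\comp{k}{s}$ with $r\neq2s+1$.
If $\Fk$ is generically reduced, then it is smooth.
\end{corollary}

To describe the other components we need two families of examples.

\begin{definition}\label{def:model}
Let $W$ be a vector space and let $4\leq\rho<\dim W$.
A \emph{model space of rank $4$} on $W$ is a $3$-dimensional space of quadratic forms spanned by the $2\times2$ minors of a $2\times3$ matrix of linear forms on $W$.
For $\rho\geq5$, a \emph{model space of rank $\rho$} consists, in some basis of $W$, of all symmetric matrices
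\begin{equation}\label{eq:model}
\begin{pmatrix}
*&*&\Lambda&0\\ *&*&0&0\\ \Lambda^t&0&0&0\\ 0&0&0&0
\end{pmatrix}
\qquad\text{with $\Lambda$ alternating,}
\end{equation}
where the blocks have sizes $3$, $\rho-5$, $3$ and $\dim W-\rho-1$.
The dimension of a model space of rank $\rho$ is
\[
\mu(4)=3,\qquad \mu(\rho)=\binom{\rho-1}{2}+3\quad(\rho\geq5).
\]
For $0\leq j\leq\frac{r-5}{2}$, let $\NN(j)$ be the closure in the Grassmannian of the set of spaces
\begin{equation}\label{eq:extension}
\{A\in\sym_n : A|_W\in Q'\},
\end{equation}
where $W\subseteq\KK^n$ has codimension $j$ and $Q'$ is a model space of rank $r-1-2j$ on $W$.
These spaces have projective dimension
\[
\nu_j=jn-\binom j2+\mu(r-1-2j)-1 .
\]
For $r\geq5$ we put $\nu(n,r)=\max_j\nu_j$.
\end{definition}

The next two theorems are proved in \S\ref{sec:noncompression}.
The first gives the exact range in which the description of the Fano scheme of lines remains valid.

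\begin{theorem}\label{thm:range}
The scheme $\Fk$ has a non-compression point if and only if
\[
r\geq5\quad\text{and}\quad 2\leq k\leq\nu(n,r).
\]
In all other cases, its irreducible components are exactly the $\comp{k}{s}$ with $k\leq\kappa(s)$.
\end{theorem}

\begin{theorem}\label{thm:extremal}
Let $r\geq5$ and $k=\nu(n,r)$.
Every non-compression point of $\Fk$ has the form~\eqref{eq:extension}.
The irreducible components are the $\comp{k}{s}$ with $k\leq\kappa(s)$ and the $\NN(j)$ with $\nu_j=k$, and these are all distinct.
\end{theorem}

Since $\nu(n,5)=2$, this lists the components for every $k$ when $r\leq5$.
For singular matrices the threshold is $\nu(n,n)=\binom{n-2}{2}+2$ when $n\geq6$.
The best earlier result we know is due to de Seguins Pazzis~\cite[Theorem 1.3]{dsp-sym}, who showed that there are only compression points when $k>\max\{\kappa(1),\kappa(s_{\max}-1)\}$.
Table~\ref{tab:bounds} compares the two bounds.

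\begin{table}[ht]
\centering
\begin{tabular}{l c c c c c c c}
\toprule
$n$ & 5 & 6 & 7 & 8 & 9 & 10 & 11\\
\midrule
Largest $k$ with a point & 9 & 14 & 20 & 27 & 35 & 44 & 54\\
Upper bound of~\cite{dsp-sym} for a non-compression point & 7 & 11 & 16 & 22 & 29 & 37 & 46\\
Largest $k$ with a non-compression point & 2 & 8 & 12 & 17 & 23 & 30 & 38\\
\bottomrule
\end{tabular}
\medskip
\caption{Thresholds for $\fano{k}{\SD_n^n}$}\label{tab:bounds}
\end{table}

We do not list the components for $2\leq k<\nu(n,r)$.
The following theorem, proved in \S\ref{sec:hilbert}, shows what such a list would have to contain.

\begin{theorem}\label{thm:hilbert}
Let $k\geq2$, $d\geq1$ and $n\geq(k+2)\binom{k+d}{k}$.
Let $\mathcal H$ be an irreducible component of a Hilbert scheme of $\PP^k$ that contains a reduced subscheme of codimension at least $2$ with $d$-regular ideal sheaf.
Then $\fano{k}{\SD_n^n}$ has an irreducible component with the following property.
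Its general point, written as a matrix of linear forms on $\PP^k$, has rank $n-1$ and a kernel vector whose entries span $(I_Z)_d$ for a general $[Z]\in\mathcal H$.
Different pairs $(\mathcal H,d)$ give different components.
\end{theorem}

For $k=3$ this applies to every component of the Hilbert scheme of smooth space curves.
It also shows that the number of components, which is linear in $n$ for $k=1$, can be very large.

\begin{corollary}\label{cor:many}
If $k\geq3$ and $n\geq(k+2)\binom{k+d}{k}$, then $\fano{k}{\SD_n^n}$ has at least $2^d-1$ irreducible components.
For fixed $k\geq3$, their number therefore grows faster than any polynomial in $n$.
\end{corollary}

Finally, let $D_{m,n}^r$ be the variety of $m\times n$ matrices of rank less than $r$.
Compression spaces of such matrices are defined in \S\ref{subsec:compression}.
In \S\ref{sec:rectangular} we prove the rectangular analogue of Theorem~\ref{thm:range}.

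\begin{theorem}\label{thm:rectangular}
Let $2\leq r\leq m\leq n$, and allow $\KK$ to have any characteristic.
Then $\fano{k}{D_{m,n}^r}$ has a non-compression point if and only if $r\geq3$ and $2\leq k\leq(r-3)n+2$.
\end{theorem}

\subsection{Related work and organization}
The components for $k=1$ were studied before~\cite{mokhtar} by Waterhouse~\cite{waterhouse} and by De Ter\'an, Dmytryshyn and Dopico~\cite{ddd}.
Mokhtar proved Theorem~\ref{thm:conjecture} for $k=1$, for $r=2s+1$, and for certain $k$ close to $\kappa(s)$~\cite[Table 2]{mokhtar}.
Chan and Ilten~\cite{chan-ilten} proved its rectangular analogue by computing tangent spaces.
That method cannot detect a generically non-reduced component, so we follow the kernel of the matrix along an arc instead.

Meshulam~\cite{meshulam} found the largest dimension of a space of symmetric matrices of bounded rank, and Loewy and Radwan~\cite{loewy-radwan} found the spaces that attain it.
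Loewy~\cite{loewy} and de Seguins Pazzis~\cite{dsp-sym} extended the classification to lower dimensions.
These works allow more general fields than we do.

For rectangular matrices the subject goes back to Flanders~\cite{flanders}, and Theorem~\ref{thm:rectangular} was known at the two ends of the range of ranks.
Atkinson and Lloyd~\cite[Theorem 2]{al} obtained the sharp upper bound for $r$ up to roughly $\sqrt m$; see the discussion in~\cite[\S1.1]{dsp-rect}.
De Seguins Pazzis~\cite{dsp-rect} proved that non-compression points satisfy $k\leq(r-3)n+2+2(m-r)$, which is sharp for $r=m$.
Spaces of small rank are classified in~\cite{al,atkinson,eh-low,huang-landsberg}.

Several of our tools come from this literature.
The reduction to primitive spaces is a symmetric version of the one in~\cite{al}.
Restricting to a hyperplane while controlling the matrices that vanish on it is the method of~\cite{dsp-rect,dsp-sym}.
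Eisenbud and Harris~\cite{eh-low} observed that matrices of linear syzygies give spaces of bounded rank with moduli.
The step that makes our bounds sharp combines the tangent space of the variety swept out by the kernels with the scarcity of low rank matrices in a primitive space.

Section~\ref{sec:prelim} collects preliminaries.
Section~\ref{sec:compression} treats the compression components and \S\ref{sec:noncompression} the non-compression points; these two sections are independent, except for the statements about components.
Section~\ref{sec:hilbert} deals with Hilbert schemes, \S\ref{sec:rectangular} with rectangular matrices, and \S\ref{sec:questions} with what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Compression spaces}\label{subsec:compression}
For a subspace $Q\subseteq\Hom(V,V')$, let $\rk Q$ be the largest rank of a member of $Q$.
For $U\subseteq V$, let $QU$ be the span of the vectors $Av$ with $A\in Q$ and $v\in U$.
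We call $Q$ a \emph{compression space} for the bound $r$ if some subspace $U$ satisfies
\begin{equation}\label{eq:shrunk}
\dim U-\dim QU\geq\dim V-r+1 .
\end{equation}
When $Q$ is not being regarded as a point of a Fano scheme, we take $r=\rk Q+1$.
We use three known facts.
\begin{enumerate}
\item[(C1)] A space of symmetric matrices satisfies~\eqref{eq:shrunk} for some $U$ if and only if it is a nested $s$-compression space for some $s$~\cite[Corollary 2.4]{mokhtar}.
\item[(C2)] Every space of dimension at most $2$ is a compression space. This follows from Kronecker's normal form~\cite[Chapter XII]{gantmacher}.
\item[(C3)] A non-compression space with $\rk Q=2$ is, after changing bases and deleting zero rows and columns, the space of all alternating $3\times3$ matrices~\cite{al,atkinson}, \cite[Theorem 1.1]{eh-low}.
\end{enumerate}

We view a symmetric matrix as a map $V\to V^*$, as a bilinear form, or as a quadratic form.
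For $\ell,\ell'\in V^*$, the product $\ell\ell'$ is the map $v\mapsto\ell(v)\ell'+\ell'(v)\ell$.
We write $A|_W$ and $Q|_W$ for restrictions of forms to $W\times W$, and $U^\perp$ for the annihilator of $U$ in the dual space.

Let $A$ be symmetric and let $H$ be a hyperplane.
If $\ker A\not\subseteq H$, then $A|_H$ has the same rank as $A$ and has kernel $\ker A\cap H$.
If $\ker A\subseteq H$, then the rank drops by $1$ or $2$.

\subsection{The kernel variety}\label{subsec:kernel}
Let $Q\subseteq\Hom(V,V')$ have rank $\rho$ and \emph{corank} $c=\dim V-\rho\geq1$.
Let $Q^\circ\subseteq Q$ be the open set of members of rank $\rho$.
Then
\[
\Gamma=\{(A,v)\in Q^\circ\times V: Av=0\}
\]
is a vector bundle of rank $c$ over $Q^\circ$.
The closure $X_Q$ of its image in $V$ is an irreducible cone.
Let $U_Q$ be the span of $X_Q$, and put
\[
a=\dim X_Q-c,\qquad u=\dim U_Q,\qquad Q_v=\{A\in Q:Av=0\}.
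\]
The inclusion $Qv\subseteq\im A$ in the next lemma is classical~\cite{flanders}.

\begin{lemma}\label{lem:tangent}
\leavevmode
\begin{enumerate}
\item[(i)] If $(A,v)\in\Gamma$, then $Qv\subseteq\im A$ and $A^{-1}(Qv)\subseteq U_Q$.
\item[(ii)] Let $v\in X_Q$ be general, and put $T=T_vX_Q$ and $N=Qv$. Then $\dim N=a$, $\dim T=a+c$, and $A(T)\subseteq N$ for all $A\in Q_v$.
\item[(iii)] If $Q$ is symmetric, then its quadratic forms vanish on $X_Q$, $N\subseteq T^\perp$, and $2a\leq\rho$. If moreover $2a=\rho$ and $X_Q=U_Q$, then $Q$ is a compression space.
\end{enumerate}
\end{lemma}

\begin{proof}
The tangent space of $\Gamma$ at $(A,v)$ lies in $\{(B,w)\in Q\times V:Bv+Aw=0\}$.
It surjects onto $Q$ and contains $0\times\ker A$, so it equals this space.
Hence $Qv\subseteq\im A$, and the differential of $\Gamma\to V$ has image $A^{-1}(Qv)$.
This image lies in $T_vX_Q\subseteq U_Q$, which proves (i).

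The fiber of $\Gamma$ over a general $v$ is the non-empty open subset $Q_v\cap Q^\circ$ of $Q_v$.
Thus $\dim X_Q=\dim Q+c-\dim Q_v=c+\dim N$.
For $A\in Q_v\cap Q^\circ$, the subspace $A^{-1}(N)$ of $T$ has dimension $a+c$, so it equals $T$.
Part (ii) follows by density.

Let $Q$ be symmetric, $(A,v)\in\Gamma$ and $B\in Q$.
Writing $Bv=Aw$ gives $B(v,v)=A(w,v)=0$.
Differentiating along $X_Q$ gives $N\subseteq T^\perp$.
Since $\dim T^\perp=\rho-a$, we get $2a\leq\rho$.
If $X_Q=U_Q$, then $QU_Q\subseteq U_Q^\perp$.
When $2a=\rho$, the latter space has dimension $a=u-c$, so~\eqref{eq:shrunk} holds.
\end{proof}

\begin{lemma}\label{lem:hyperplane}
If $c\geq2$, there is a hyperplane $H\subseteq V$, not containing $U_Q$, such that $U_Q\cap H$ is spanned by the spaces $\ker A\cap H$ with $A\in Q^\circ$ and $\ker A\not\subseteq H$.
\end{lemma}

\begin{proof}
Consider tuples $(A_i,v_i)_{1\leq i\leq u-1}$ in the irreducible variety $\Gamma^{u-1}$.
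For a fixed $i$, require that $v_1,\dots,v_{u-1}$ be independent and that their span not contain $\ker A_i$.
This condition is open.
It is non-empty: choose independent vectors $w,v_i\in\ker A_i$ and complete them to a basis of $U_Q$ with vectors from the image of $\Gamma$.
Some tuple therefore satisfies the condition for all $i$.
Take any hyperplane $H$ that meets $U_Q$ exactly in the span of the $v_i$.
\end{proof}

\subsection{Arcs}
Let $S=\KK[z_0,\dots,z_k]$.
Let $\mathcal F$ be the affine algebraic set of symmetric $n\times n$ matrices over $S_1$ whose $r\times r$ minors vanish.
The matrices whose entries span $S_1$ form an open subset $\mathcal F^\circ$, which is a principal $\GL(k+1)$-bundle over $\Fk_{\mathrm{red}}$.
So the components of $\Fk$ correspond to the components of $\mathcal F$ that meet $\mathcal F^\circ$.

Put $\mathcal O=\KK[[\tau]]$, $\LL=\KK((\tau))$ and $R=\mathcal O[z_0,\dots,z_k]$, graded by the degree in $z$.
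A bar denotes reduction modulo $\tau$.
An \emph{arc} through $M_0\in\mathcal F$ is a symmetric matrix $M$ over $R_1$ with vanishing $r\times r$ minors and $\bar M=M_0$.

\begin{lemma}\label{lem:arcs}
Let $\mathcal Y\subseteq\mathcal F$ be closed and irreducible, and let $M_0\in\mathcal Y$.
If every arc through $M_0$ is an $\LL$-point of $\mathcal Y$, then $\mathcal Y$ is an irreducible component of $\mathcal F$.
\end{lemma}

\begin{proof}
A strictly larger irreducible closed set would contain an irreducible curve through $M_0$ that does not lie in $\mathcal Y$.
Normalizing this curve and completing at a point over $M_0$ gives an arc that is not an $\LL$-point of $\mathcal Y$.
\end{proof}

\section{Compression components}\label{sec:compression}

In this section we prove Theorem~\ref{thm:conjecture}.
We begin with a rigidity statement in corank one, which is used again in \S\ref{sec:hilbert}.

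Let $M$ be a symmetric matrix of corank one with entries in $S_1$ or $R_1$.
Both rings are factorial, so the kernel of $M$ is spanned by a homogeneous vector $p$ with coprime entries, unique up to a unit.
We call $p$ the \emph{kernel vector}.
The adjugate of $M$ is symmetric and its columns lie in the kernel.
Hence
\[
\adj M=f\,pp^t
\]
for a non-zero form $f$, which we call the \emph{discriminant} of $M$.

\begin{lemma}\label{lem:rigidity}
Let $M_0$ be a symmetric matrix over $S_1$ of corank one, with kernel vector $p_0$ of degree $d$ and squarefree discriminant $f_0$.
Let $M$ be a symmetric matrix over $R_1$ with $\bar M=M_0$ and $\det M=0$.
\begin{enumerate}
\item[(i)] The kernel vector $p$ of $M$ has degree $d$, and it can be scaled so that $\bar p=p_0$.
\item[(ii)] Let $Z\subseteq\PP^k$ be the reduced zero locus of $p_0$.
Assume that the entries of $p_0$ span $(I_Z)_d$, and that each irreducible component $Z'$ of $Z$ has a point $z$ with $\dim\ker M_0(z)\leq\codim Z'$.
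Let $J\subseteq R$ be the saturation with respect to $\tau$ of the ideal $(p)$ generated by the entries of $p$.
Then $(p_0)\subseteq\bar J\subseteq I_Z$, and the entries of $p$ span an $\LL$-vector space of dimension $\dim(I_Z)_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reducing $\adj M=fpp^t$ gives $\bar f\bar p\bar p^t=f_0p_0p_0^t$.
So $\bar p=gp_0$ for a non-zero form $g$, and $f_0=\bar fg^2$.
As $f_0$ is squarefree, $g$ is constant.
This proves (i).

For (ii), let $\mathfrak p\subseteq S$ be the prime ideal of a component $Z'$ of codimension $h$, and let $\mathfrak P\subseteq R$ be its preimage, of height $h+1$.
By assumption, deleting suitable $h$ rows and $h$ columns of $M$ leaves a matrix that is invertible over $R_{\mathfrak P}$.
The equation $Mp=0$ then shows that $(p)R_{\mathfrak P}$ is generated by $h$ entries of $p$.
By Krull's height theorem there is a prime $\mathfrak q$ of height at most $h$ with $(p)\subseteq\mathfrak q\subseteq\mathfrak P$.

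Suppose $\tau\in\mathfrak q$.
Then $\bar{\mathfrak q}$ is a prime between $(p_0)$ and its minimal prime $\mathfrak p$.
This forces $\mathfrak q=\mathfrak P$, whose height is too large.
So $\tau\notin\mathfrak q$, which gives $J\subseteq\mathfrak q$ and $\bar J\subseteq\mathfrak p$.
Since $Z'$ was arbitrary, $(p_0)\subseteq\bar J\subseteq I_Z$, and therefore $\bar J_d=(I_Z)_d$.

The $\mathcal O$-module $R_d/J_d$ is torsion-free, so $J_d$ is free of rank $\dim(I_Z)_d$.
The entries of $p$ generate it by Nakayama's lemma.
\end{proof}

We apply the lemma to a matrix for which $Z$ is a star configuration (see~\cite{ghm}).
Assume $k\geq2$, fix $s$, and put $t=r-1-2s$.
Choose linear forms $m_0,\dots,m_s,\ell_1,\dots,\ell_t,b$ in $S$, any three or fewer of which are independent.
Define the $r\times r$ matrix
\begin{equation}\label{eq:star}
M_0=\begin{pmatrix} bI_s&0&D\\0&E&0\\D^t&0&0\end{pmatrix},
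\qquad
D=\begin{pmatrix} m_0&-m_1&&\\ \vdots&&\ddots&\\ m_0&&&-m_s\end{pmatrix}_{s\times(s+1)},
\end{equation}
where $E$ is diagonal with entries $\ell_1,\dots,\ell_t$.

\begin{lemma}\label{lem:star}
The matrix $M_0$ satisfies all hypotheses of Lemma~\ref{lem:rigidity}, with $d=s$ and $\dim(I_Z)_s=s+1$.
\end{lemma}

\begin{proof}
Let $q_i=\prod_{j\neq i}m_j$ for $0\leq i\leq s$.
These forms are coprime, and reduction modulo each $m_i$ shows that they are independent.
The vector $p_0=(0,0,q)$ is in the kernel of $M_0$.
Deleting the row and the column in the position of $q_0$ leaves the minor $\pm q_0^2\det E$.
So $M_0$ has corank one, and its discriminant $\pm\ell_1\cdots\ell_t$ is squarefree.

The zero locus $Z$ is the union of the linear spaces $m_i=m_j=0$ for $i<j$.
Let $g\in(I_Z)_s$.
Modulo $m_i$, the form $g$ is divisible by the $s$ pairwise non-proportional forms $m_j$ with $j\neq i$, so $g\equiv\gamma_iq_i$ for a scalar $\gamma_i$.
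Then $g-\sum_i\gamma_iq_i$ has degree $s$ and is divisible by $m_0\cdots m_s$, so it is zero.
Thus the $q_i$ span $(I_Z)_s$.

At a general point of $m_i=m_j=0$, none of the other chosen forms vanishes.
There $\ker D^t$ is spanned by $e_j$ if $i=0$ and by $e_i-e_j$ if $i>0$.
If $(x,y,w)$ is in the kernel of $M_0$ at this point, then $y=0$, $D^tx=0$ and $bx+Dw=0$.
Hence $b\,x^tx=0$, and the description of $\ker D^t$ gives $x=0$.
So the kernel of $M_0$ is $\ker D$, which has dimension $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conjecture}]
The case $k=1$ is~\cite[Theorem 1.11]{mokhtar}, so let $k\geq2$.
Put $c=n-r+1$.
Let $\mathcal Y\subseteq\mathcal F$ be the set of matrices that admit an orthogonal flag~\eqref{eq:flag}.
It is the image under a proper map of a vector bundle over a flag variety, so it is closed and irreducible.
Its intersection with $\mathcal F^\circ$ is the preimage of $\comp{k}{s}$.

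Let $M$ be an arc through $M_0\oplus0_{n-r}\in\mathcal Y$, with $M_0$ as in~\eqref{eq:star}.
Then $M$ has rank $r-1$ over the field $\LL(z)$.
By Lemma~\ref{lem:arcs}, it suffices to find an orthogonal flag for $M$ over $\LL$.
We use the same letter for a subspace of $\LL^n$ and its extension to $\LL(z)$.
Note that if a principal submatrix has the same rank as the whole matrix, then its kernel vectors, padded with zeros, are kernel vectors of the whole matrix.

\emph{Step 1: the subspace $W$.}
Apply Lemmas~\ref{lem:rigidity} and~\ref{lem:star} to the upper left $r\times r$ block of $M$.
We obtain a vector $p$ of degree $s$ with coprime entries and $Mp=0$, whose entries span a space of dimension $s+1$.
The coefficient vectors of $p$ therefore span a subspace $U'\subseteq\LL^r\subseteq\LL^n$ of dimension $s+1$.

Choose a basis of $U'$ and let $p'$ be the coordinate vector of $p$.
The map $M$ on $U'$ is an $n\times(s+1)$ matrix of linear forms of rank $s$, with kernel spanned by $p'$.
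For any set $I$ of $s$ rows, the vector of signed maximal minors of those rows equals $\gamma_Ip'$ for a polynomial $\gamma_I$.
Both vectors have degree $s$, so $\gamma_I\in\LL$.
The $\gamma_I$ are Pl\"ucker coordinates of the column space.
Hence $M(U')$ is the extension of an $s$-dimensional subspace $N\subseteq(\LL^n)^*$.
Put $W=N^\perp$.

\emph{Step 2: the rank of $M|_W$.}
Since $N\subseteq\im M$ and $M$ is symmetric, $\ker M\subseteq W$.
In particular $p\in W$, so $U'\subseteq W$.
The space $M^{-1}(N)=U'+\ker M$ has dimension $s+c$, lies in $W$, and is orthogonal to $W$.
Therefore
\[
\rk M|_W\leq(n-s)-(s+c)=t .
\]

\emph{Step 3: the subspace $U$.}
The module $W\cap\mathcal O^n$ is a direct summand of $\mathcal O^n$ of rank $n-s$.
Its reduction $\bar W$ is orthogonal, for $\bar M$, to the coefficient vectors of $p_0$.
These span the coordinates of the third block in~\eqref{eq:star}.
As the rows of $D$ are independent, $\bar W$ is the subspace on which the first $s$ coordinates vanish.
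Lift its standard basis to $W\cap\mathcal O^n$.
In this basis, $M|_W$ reduces to $E\oplus0_{s+c}$.

For each of the last $s+c$ indices $i$, consider the principal submatrix of $M|_W$ on the first $t$ indices together with $i$.
It is singular by Step 2.
It reduces to $E\oplus0$, which has kernel vector $e_i$ and squarefree discriminant $\det E$.
By Lemma~\ref{lem:rigidity}(i), it has a kernel vector of degree $0$ that reduces to $e_i$.
The submatrix has rank $t$, so this vector is in the kernel of $M|_W$.
These $s+c$ vectors are independent, and they span a subspace $U\subseteq W$ defined over $\LL$ and orthogonal to $W$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reduced}]
By~\cite[Proposition 1.12]{mokhtar}, if $\comp{k}{s}$ is a component, then the scheme is generically reduced along it exactly when $r=2s+1$.
Theorem~\ref{thm:conjecture} now gives the first claim.
If $\Fk$ is non-empty, then so is some $\comp{k}{s}$~\cite{meshulam}.
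Generic reducedness then forces $r$ to be odd and $\max\{\kappa(0),\kappa(\frac{r-3}{2})\}<k\leq\kappa(\frac{r-1}{2})$.
Under these conditions the scheme is smooth~\cite[Theorem 1.13]{mokhtar}.
\end{proof}

\section{Non-compression points}\label{sec:noncompression}

We first construct non-compression spaces, then bound their dimension, and finally prove Theorems~\ref{thm:range} and~\ref{thm:extremal}.

\subsection{Examples}

\begin{lemma}\label{lem:examples}
Let $0\leq j\leq\frac{r-5}{2}$.
The set $\NN(j)$ is irreducible and lies in $\fano{\nu_j}{\SD_n^r}$.
Some space of the form~\eqref{eq:extension} contains a $3$-dimensional space that is not a compression space for the bound $r$.
\end{lemma}

\begin{proof}
Put $\rho=r-1-2j$.
A linear combination of the minors of a $2\times3$ matrix is again a $2\times2$ determinant, so it has rank at most $4$.
A matrix~\eqref{eq:model} has rank at most $(\rho-2)+\rk\Lambda\leq\rho$.
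So the members of~\eqref{eq:extension} have rank at most $\rho+2j=r-1$.
The choices of $W$ and $Q'$ are parameterized by an irreducible variety.
This proves the first claim.

Call a square matrix $M$ of linear forms \emph{expanding} if $\dim MU\geq\dim U$ for every subspace $U$, where $MU$ is the span of the vectors $M(z)v$ with $v\in U$.
Permuting rows preserves this property.
So do direct sums: for $U\subseteq V_1\oplus V_2$ with projection $U_2$ to $V_2$, the space $(M_1\oplus M_2)U$ contains $M_1(U\cap V_1)$ and projects onto $M_2U_2$.

A matrix of corank one is expanding if its one-dimensional kernels span the source and its images span the target.
Indeed, a subspace with $\dim MU<\dim U$ would contain all these kernels.
This applies to the alternating $3\times3$ matrix $\Lambda(z)$ with kernel $(z_0,z_1,z_2)$.
It also applies to the symmetric $5\times5$ matrix $\Sigma(z)$ of the quadratic form
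\begin{equation}\label{eq:scroll}
\det\begin{pmatrix}z_0&z_1&z_2\\x_0&x_1&x_3\\x_1&x_2&x_4\end{pmatrix}
\end{equation}
in $x_0,\dots,x_4$, which has rank $4$ and kernel vector $(z_0^2,z_0z_1,z_1^2,z_0z_2,z_1z_2)$.

Let $P_0=\Sigma$ if $\rho=4$, and let $P_0=\left(\begin{smallmatrix}0&\Lambda\\ \Lambda^t&0\end{smallmatrix}\right)\oplus z_0I_{\rho-5}$ if $\rho\geq5$.
Consider the $3$-dimensional space
\[
P=P_0\oplus\begin{pmatrix}0&z_0\\z_0&0\end{pmatrix}^{\oplus j}\oplus0_{n-r}.
\]
Its upper left $r\times r$ block is expanding.
If $U$ satisfied~\eqref{eq:shrunk} for $P$, then $U\cap\KK^r$ would contradict this.
Let $W$ be the coordinate subspace obtained by dropping one basis vector from each of the $j$ blocks of size $2$.
Then $P|_W$ lies in a model space of rank $\rho$.
\end{proof}

\subsection{Primitive spaces}
In this subsection $Q$ is a space of symmetric forms on a vector space $V$, of rank $\rho$ and corank $c\geq1$.
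We use the notation of \S\ref{subsec:kernel}.

\begin{definition}
The space $Q$ is \emph{primitive} if $u>c$ and there is no hyperplane $H\subseteq V$ with $\rk Q|_H=\rho-2$.
\end{definition}

The condition $u>c$ says that the members of $Q^\circ$ do not all have the same kernel.
A primitive space is not a compression space.
Indeed, a nested $0$-compression space has $u=c$.
For a nested $s$-compression space with $s\geq1$, any hyperplane containing $W$ lowers the rank by $2$.

\begin{lemma}\label{lem:products}
If $Q$ is primitive and $0\neq\ell\ell'\in Q$, then both $\ell$ and $\ell'$ vanish on $U_Q$.
\end{lemma}

\begin{proof}
The product vanishes on the irreducible variety $X_Q$, so one factor, say $\ell'$, vanishes on $U_Q$.
Suppose $\ell$ does not.
For general $A\in Q^\circ$ there is then $v\in\ker A$ with $\ell(v)=1$, and $\ell'=(\ell\ell')v\in Qv$.
By Lemma~\ref{lem:tangent}(i), $\ell'=Aw$ for some $w\in U_Q$.
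The $(c+1)$-dimensional space $\ker A\oplus\KK w$ lies in $H=\ker\ell'$ and in the kernel of $A|_H$.
So $\rk A|_H\leq\rho-2$ for general $A$, contrary to primitivity.
\end{proof}

\begin{lemma}\label{lem:reduce}
Let $Q$ be primitive with $c\geq2$.
There is a hyperplane $H$ such that $Q|_H$ is primitive, with the same rank and dimension as $Q$.
Passing to $Q|_H$ preserves $u-c$ and does not increase $a$.
\end{lemma}

\begin{proof}
Take $H=\ker\ell$ as in Lemma~\ref{lem:hyperplane}.
The forms vanishing on $H$ are the products $\ell\ell'$, so restriction is injective on $Q$ by Lemma~\ref{lem:products}.
The members of rank $\rho$ in $Q|_H$ come from the $A\in Q^\circ$ with $\ker A\not\subseteq H$, and their kernels are the spaces $\ker A\cap H$.
Hence $U_{Q|_H}=U_Q\cap H$ and $X_{Q|_H}\subseteq X_Q\cap H$.
So $u$ and $c$ drop by one, and $\dim X_Q$ drops by at least one.

Suppose a hyperplane $H'$ of $H$ has $\rk Q|_{H'}=\rho-2$.
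Then $H'$ contains all the kernels just described, so it contains $U_Q\cap H$.
Thus $H''=H'+U_Q$ is a hyperplane of $V$.
For general $A$ we have $H''=H'+\ker A$, so $\rk A|_{H''}=\rk A|_{H'}\leq\rho-2$.
This contradicts the primitivity of $Q$.
\end{proof}

The next lemma is the main estimate.

\begin{lemma}\label{lem:estimate}
If $Q$ is primitive with $c=1$, then $a\geq2$ and
\[
\dim Q\leq\binom{\rho+1-a}{2}+a^2+2-u .
\]
\end{lemma}

\begin{proof}
Since $u>1$, we have $a\geq1$.
Suppose $a=1$, so that $\PP X_Q$ is a curve.
For general $v\in X_Q$, the space $Q_v$ is a hyperplane of $Q$ that meets $Q^\circ$.
Fix one such vector $v_1$.
For any other such $v$ not proportional to $v_1$, the space $Q_v\cap Q_{v_1}$ misses $Q^\circ$, because $c=1$.
It is therefore one of the finitely many hyperplanes of $Q_{v_1}$ contained in $Q_{v_1}\setminus Q^\circ$.
One of these hyperplanes kills infinitely many points of the curve, and so it kills $U_Q$.
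The image of $Q$ in $\Hom(U_Q,V^*)$ thus has dimension at most $2$, and it contains no injective map.
By (C2) there is $U\subseteq U_Q$ with $\dim QU<\dim U$.
Then $Q$ is a compression space, which is impossible.
Hence $a\geq2$.

Now take $v$, $T$ and $N$ as in Lemma~\ref{lem:tangent}(ii).
Note that $v\in T$, since $X_Q$ is a cone.
The space $Q_v$ lies in
\[
P=\{A\text{ symmetric}: Av=0,\ A(T)\subseteq N\}.
\]
The natural map $P\to\Hom(T/\KK v,N)$ has kernel $\Sym^2T^\perp$, and $\dim T^\perp=\rho-a$.
Hence
\[
\dim P\leq\binom{\rho+1-a}{2}+a^2 .
\]
Let $C$ be a complement of $U_Q^\perp$ in $v^\perp$, so $\dim C=u-1$.
Since $N\subseteq T^\perp$, every product $\ell\ell'$ with $\ell\in C$ and $\ell'\in N$ lies in $P$.
Multiplication $\PP C\times\PP N\to\PP P$ has finite fibers, so its image is a projective variety of dimension $u+a-3$.
By Lemma~\ref{lem:products}, this variety is disjoint from $\PP Q_v$.
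Therefore $\dim Q_v\leq\dim P-(u+a-2)$.
We conclude with $\dim Q=\dim Q_v+a$.
\end{proof}

\begin{proposition}\label{prop:primitive}
If $Q$ is primitive, then $\rho\geq4$ and $\dim Q\leq\mu(\rho)$.
If $\dim Q=\mu(\rho)$, then $Q$ is a model space of rank $\rho$.
\end{proposition}

\begin{proof}
Repeated use of Lemma~\ref{lem:reduce} gives a primitive space $Q_1$ of corank one, with the same rank and dimension as $Q$.
Let $a_1$ and $u_1$ be its invariants.
Then $2\leq a_1\leq a\leq\rho/2$, so $\rho\geq4$.

\emph{Case $\rho\geq5$.}
The estimate of Lemma~\ref{lem:estimate} for $Q_1$ can be rewritten as
\[
\mu(\rho)-\dim Q\ \geq\ \tfrac12(a_1-2)(2\rho-3a_1-3)+(u_1-a_1-1).
\]
The second summand is $\dim U_{Q_1}-\dim X_{Q_1}\geq0$.
Since $\rho\geq2a_1$, the first summand is at least $\frac12(a_1-2)(a_1-3)\geq0$.
This proves the bound.

Suppose equality holds.
Then $X_{Q_1}=U_{Q_1}$, so $\rho>2a_1$ by Lemma~\ref{lem:tangent}(iii).
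Hence $2\rho-3a_1-3>0$, which gives $a_1=2$ and $u_1=3$.
Returning to $Q$, we get $u=c+2$.
Since $a\geq2$, it follows that $X_Q=U_Q$.
So the space $N_0=QU_Q$ lies in $U_Q^\perp$.

The image of $Q$ in $\Hom(U_Q,V^*)$ has rank $2$ and corank $c$.
It is not a compression space, since otherwise $Q$ would be one.
By (C3), $\dim N_0=3$, the space $Q$ kills a subspace $U_0\subseteq U_Q$ of codimension $3$, and the induced maps $U_Q/U_0\to N_0$ are alternating in suitable bases.
In a basis adapted to $V\supseteq N_0^\perp\supseteq U_Q\supseteq U_0$, every member of $Q$ has the form~\eqref{eq:model}.
By dimension, $Q$ is the whole model space.

\emph{Case $\rho=4$.}
Here $a=2$, so $X_Q$ has codimension $2$ in $V$.
Also $X_Q\neq U_Q$ by Lemma~\ref{lem:tangent}(iii), and $\dim Q\geq3$ by (C2).

Suppose $U_Q$ is a hyperplane $\ker\ell$.
Then $X_Q$ is a non-linear hypersurface in $U_Q$, so $\dim Q|_{U_Q}\leq1$.
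By Lemma~\ref{lem:products}, the members of $Q$ that vanish on $U_Q$ are multiples of $\ell^2$.
This gives $\dim Q\leq2$, a contradiction.

So $\PP X_Q$ is non-degenerate of codimension $2$, and it lies on three independent quadrics.
These quadrics are irreducible, so two of them cut out a complete intersection of degree $4$.
This intersection lies on only a pencil of quadrics, so it differs from its component $\PP X_Q$.
Hence $\PP X_Q$ has degree at most $3$.
By the classification of varieties of minimal degree~\cite{eh-minimal}, a non-degenerate variety of codimension $2$ and degree at most $3$ is a rational normal scroll, possibly a cone, whose ideal is generated by the minors of a $2\times3$ matrix of linear forms.
Thus $Q$ is the span of these three minors.
\end{proof}

\subsection{The range of $k$ and the extremal spaces}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
A space containing a non-compression space is not a compression space for the same bound $r$.
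So Lemma~\ref{lem:examples} gives non-compression points for all $2\leq k\leq\nu(n,r)$ when $r\geq5$.

Conversely, let $Q$ be a non-compression point.
Then $k\geq2$ by (C2).
Adjoining a square $\ell^2$ to a space raises its rank by at most one, and the squares span $\sym_n$.
So after enlarging $Q$ we may assume $\rk Q=r-1$.

Choose $W\subseteq\KK^n$ of the largest codimension $j$ such that $Q'=Q|_W$ has rank $r-1-2j$.
The corank of $Q'$ is $j+1+n-r$.
If all its members of maximal rank had the same kernel $U$, then $U\subseteq W$ would make $Q$ a nested $j$-compression space.
Together with the choice of $j$, this shows that $Q'$ is primitive.
Proposition~\ref{prop:primitive} gives $r-1-2j\geq4$, and in particular $r\geq5$.
The forms vanishing on $W$ make up a space of dimension $jn-\binom j2$.
Therefore
\begin{equation}\label{eq:final}
\dim Q\leq jn-\binom j2+\dim Q'\leq\nu_j+1 .
\end{equation}
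The statement on components now follows from Theorem~\ref{thm:conjecture}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
A non-compression point $Q$ with $k=\nu(n,r)$ cannot be enlarged, so the previous proof applies to $Q$ itself.
Both inequalities in~\eqref{eq:final} are equalities, and $\nu_j=k$.
Hence $Q'$ is a model space and $Q$ has the form~\eqref{eq:extension}.

So $\Fk$ is covered by the listed closed irreducible sets.
The $\comp{k}{s}$ are distinct components.
No $\NN(j)$ lies in the compression locus, by Lemma~\ref{lem:examples}.
It remains to show that no $\NN(j)$ contains another.
For this we use the upper semicontinuous functions
\[
\alpha(Q)=\dim\{\ell:\ell\ell'\in Q\text{ for all }\ell'\},\qquad
\beta(Q)=\max\{\dim L:\Sym^2L\subseteq Q\}.
\]
For the space~\eqref{eq:extension} they equal $j+\alpha(Q')$ and $j+\beta(Q')$.

A matrix~\eqref{eq:model} of rank at most $2$ has $\Lambda=0$.
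So a model space of rank $\rho\geq5$ has $\alpha=0$ and $\beta=\rho-2$.
The forms~\eqref{eq:scroll} vanish on a spanning set of $\KK^5$, so none is a non-zero square, and their span has $\alpha=\beta=0$.
At a general point of $\NN(j)$ we therefore have $\alpha=j$, while $\beta=r-3-j$ if $r-1-2j\geq5$ and $\beta=r-5-j$ if $r-1-2j=4$.
Thus $\alpha$ strictly increases with $j$ and $\beta$ strictly decreases.
Semicontinuity excludes containment in either direction.
\end{proof}

\section{Components from Hilbert schemes}\label{sec:hilbert}

In this section $r=n$.
We prove Theorem~\ref{thm:hilbert} by applying Lemma~\ref{lem:rigidity} to a matrix built from linear syzygies.

\begin{lemma}\label{lem:syzygy}
Let $k$, $d$, $n$ be as in Theorem~\ref{thm:hilbert}.
Let $Z\subseteq\PP^k$ be reduced of codimension at least $2$, with $\mathcal I_Z$ $d$-regular.
There is $M_0\in\mathcal F^\circ$ that satisfies all hypotheses of Lemma~\ref{lem:rigidity}, and whose kernel vector has entries spanning $(I_Z)_d$.
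\end{lemma}

\begin{proof}
Let $q=(q_1,\dots,q_e)$ be a basis of $(I_Z)_d$.
By regularity, $(I_Z)_{\geq d}$ is generated by $q$, and the relations are generated by linear ones~\cite{eisenbud-goto}.
There are at most $(k+1)e\leq n-e$ independent linear relations.
Let $D$ be an $(n-e)\times e$ matrix whose rows span them.
The cokernel sheaf of $D^t$ is $\mathcal I_Z(d)$.
So $\ker D(z)$ has dimension $1$ for $z\notin Z$, and dimension $\codim Z'$ at a general point of a component $Z'$ of $Z$.
Put
\[
M_0=\begin{pmatrix}B&D\\D^t&0\end{pmatrix},
\]
where $B$ is a general symmetric matrix of linear forms.
The entries of $B$ span $S_1$, and $M_0$ kills $(0,q)$.
So $M_0\in\mathcal F^\circ$.

If $(x,w)\in\ker M_0(z)$, then $x$ lies in the kernel of the restriction of the form $B(z)$ to $\ker D(z)^t$.
For general $B$, this restriction is non-degenerate at any finite set of points chosen in advance.
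At these points $\ker M_0(z)=\ker D(z)$.
Choose one point outside $Z$ and one general point on each component.
We see that $M_0$ has corank one and kernel vector $(0,q)$, and that it satisfies the condition on kernels in Lemma~\ref{lem:rigidity}(ii).

It remains to show that the discriminant $f_0$ is squarefree.
Fix a line disjoint from $Z$.
Near a point $z$ of this line, regular changes of basis independent of $B$ bring $D$ to the form $\left(\begin{smallmatrix}I_{e-1}&0\\0&0\end{smallmatrix}\right)$.
So, up to a unit, $f_0$ is the determinant of the restriction of $B$ to the bundle $\ker D^t$.

Let $B_0+\epsilon B_1$ be the first-order expansion of this restriction at $z$ along the line.
Linear forms have arbitrary first-order expansions.
Hence $B\mapsto(B_0,B_1)$ is a linear surjection onto the pairs of symmetric matrices.
The form $f_0$ vanishes to order at least two at $z$ along the line exactly when
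\[
\det B_0=0\quad\text{and}\quad \operatorname{tr}\big((\adj B_0)B_1\big)=0 .
\]
The first equation defines an irreducible hypersurface on which the second does not hold identically.
So this is a condition of codimension $2$ on $B$.
As $z$ varies in a line, a general $B$ satisfies it at no point.
Then $f_0$ has only simple zeros on the line, and so it is squarefree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
Give $\mathcal H$ its reduced structure.
Let $\mathcal H^\circ\subseteq\mathcal H$ be a dense open set whose points lie on no other component and correspond to reduced subschemes with $d$-regular ideal sheaf.
The spaces $(I_Z)_d$ form a vector bundle on $\mathcal H^\circ$.
So the pairs $(Z,p)$, where $p\in(S_d)^n$ has entries spanning $(I_Z)_d$, form an irreducible variety $\mathcal P$.

Two vectors $p$ with the same $Z$ differ by an element of $\GL(n)$.
Hence the dimension of the space of symmetric matrices $M$ over $S_1$ with $Mp=0$ depends only on $Z$.
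After shrinking $\mathcal H^\circ$, it is constant.
The triples $(Z,p,M)$ then form a vector bundle $\mathcal E$ over $\mathcal P$.
Let $\mathcal Y\subseteq\mathcal F$ be the closure of the image of $\mathcal E$.
It is irreducible.

Choose $[Z]\in\mathcal H^\circ$ and take $M_0\in\mathcal Y\cap\mathcal F^\circ$ from Lemma~\ref{lem:syzygy}.
Let $M$ be an arc through $M_0$, and let $p$ and $J$ be as in Lemma~\ref{lem:rigidity}.
The ring $R/J$ is flat over $\mathcal O$, and $\bar J$ agrees with $I_Z$ in all degrees at least $d$.
So $J$ defines an $\mathcal O$-point of the Hilbert scheme with special fiber $Z$.
This point lies in $\mathcal H^\circ$, because $\mathcal H^\circ$ is open in the reduced Hilbert scheme.

Let $Z_\LL$ be the generic fiber.
The entries of $p$ lie in $(I_{Z_\LL})_d$, and they span it by the dimension statement in Lemma~\ref{lem:rigidity}(ii).
Hence $(Z_\LL,p,M)$ is an $\LL$-point of $\mathcal E$.
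By Lemma~\ref{lem:arcs}, $\mathcal Y$ is a component of $\mathcal F$.
It meets $\mathcal F^\circ$, so it gives a component of the Fano scheme.

A general $M\in\mathcal Y$ has corank one and comes from a triple $(Z,p,M)$.
The entries of $p$ are coprime since $\codim Z\geq2$, so $p$ is the kernel vector.
Thus $M$ determines $d$ and the point $[Z]\in\mathcal H^\circ$, and therefore also $\mathcal H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:many}]
We use the lifting of monomial ideals to reduced schemes from~\cite{hartshorne}.
Fix distinct scalars $\xi_0,\xi_1,\ldots$.
For a non-empty subset $\lambda=\{\lambda_0>\dots>\lambda_{m-1}\}$ of $\{1,\dots,d\}$, consider the Young diagram
\[
\Delta=\{(i,j):0\leq i<m,\ 0\leq j<\lambda_i\}
\]
and the points $(\xi_i,\xi_j)$, $(i,j)\in\Delta$, of the affine plane.
For $(i,j)\notin\Delta$, the polynomial $\prod_{i'<i}(x-\xi_{i'})\prod_{j'<j}(y-\xi_{j'})$ vanishes at all these points.
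Comparing colengths, the monomials $x^iy^j$ with $(i,j)\notin\Delta$ generate the ideal of top-degree forms.
So these points of $\PP^2$ have Hilbert series $h(\theta)/(1-\theta)$, where $h(\theta)=\sum_{(i,j)\in\Delta}\theta^{i+j}$.

Since $\deg h\leq d-1$, their ideal is $d$-regular.
Moreover
\[
(1-\theta)h(\theta)=\sum_{i<m}\theta^i-\sum_{i<m}\theta^{i+\lambda_i},
\]
where the exponents $i+\lambda_i$ are non-increasing and at least $m$.
So $h$ determines $\lambda$.

The same ideal defines a cone $Z_\lambda\subseteq\PP^k$.
It is reduced and arithmetically Cohen--Macaulay of codimension $2$, with $d$-regular ideal sheaf.
As $k\geq3$, it has positive dimension, so $H^1(\mathcal I_{Z_\lambda}(i))=0$ for all $i$.
By cohomology and base change, each function $h^0(\mathcal I_Z(i))$ is constant near $[Z_\lambda]$ in the Hilbert scheme.
Hence no irreducible component contains two of the $2^d-1$ points $[Z_\lambda]$.
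Now apply Theorem~\ref{thm:hilbert}.
For fixed $k$ one can take $d$ of order $n^{1/k}$, which gives the last claim.
\end{proof}

\section{Rectangular matrices}\label{sec:rectangular}

Parts (i) and (ii) of Lemma~\ref{lem:tangent}, and Lemma~\ref{lem:hyperplane}, use neither symmetry nor the characteristic.
We now view $Q\subseteq\Hom(V,W^*)$ as a space of bilinear forms on $V\times W$, so that each member has a kernel in $V$ and a kernel in $W$.
If $\rk Q=\rho$, then $Q$ is a compression space exactly when there are orthogonal subspaces $U\subseteq V$ and $U'\subseteq W$ with
\begin{equation}\label{eq:pair}
\dim U+\dim U'\geq\dim V+\dim W-\rho .
\end{equation}
In that case $U$ and $U'$ contain the two kernels of every $A\in Q^\circ$.

\begin{proposition}\label{prop:rectangular}
Let $Q$ be a non-compression space of rank $\rho$, and assume $\dim V,\dim W\leq n$.
Then $\rho\geq2$ and $\dim Q\leq(\rho-2)n+3$.
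\end{proposition}

\begin{proof}
The hypothesis implies $0<\rho<\min\{\dim V,\dim W\}$.
We argue by induction on $\dim V+\dim W$.

Suppose the kernels in $V$ of the members of $Q^\circ$ lie in a hyperplane $H$.
The restriction of $Q$ to $H\times W$ has rank $\rho-1$ and dimension at least $\dim Q-n$.
It is not a compression space, because the right side of~\eqref{eq:pair} is unchanged.
The claim follows by induction.
By symmetry, we may now assume that the kernels span both $V$ and $W$.

Then $Q$ has no member $\ell\otimes\ell'$ of rank one.
Indeed, by Lemma~\ref{lem:tangent}(i), such a member would vanish on the product of the two kernels of each $A\in Q^\circ$.
But for general $A$, neither $\ell$ nor $\ell'$ vanishes on the corresponding kernel.

Suppose $\dim V\geq\rho+2$, and take $H\subseteq V$ as in Lemma~\ref{lem:hyperplane}.
Restriction to $H\times W$ preserves the rank of $Q$, and it is injective since $Q$ has no member of rank one.
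The new kernels span $H$.
They also span $W$, because the kernel in $W$ of a general member is unchanged.
So the restriction is not a compression space, and induction applies.
The same holds if $\dim W\geq\rho+2$.

We are left with $\dim V=\dim W=\rho+1$.
Take $v$, $T$ and $N$ as in Lemma~\ref{lem:tangent}(ii), and note that $1\leq a\leq\rho$.
The maps that kill $v$ and send $T$ into $N$ form a space of dimension $\rho(\rho+1)-a(\rho+1-a)$.
Its projectivization contains $\PP Q_v$ and the Segre variety $\PP(v^\perp)\times\PP N$, of dimension $\rho+a-2$.
These two are disjoint.
Therefore
\[
\dim Q=\dim Q_v+a\leq\rho^2+1-a(\rho+1-a)\leq(\rho-2)(\rho+1)+3 .
\]
For $\rho=1$ this contradicts (C2).
For $\rho\geq2$ it gives the claim, since $\rho+1\leq n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rectangular}]
A non-compression point has $k\geq2$ by (C2).
Adjoining matrices of rank one enlarges it to a non-compression space of rank $r-1$.
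Proposition~\ref{prop:rectangular} then gives $r\geq3$ and $k\leq(r-3)n+2$.

For the converse we use the classical example (see~\cite{al,dsp-rect}).
Take the matrices whose first $r-3$ rows are arbitrary and whose other rows form an alternating $3\times3$ matrix padded with zeros.
This space has rank less than $r$ and dimension $(r-3)n+3$.
It contains the $3$-dimensional space $z_0I_{r-3}\oplus\Lambda(z)$, padded with zeros.
As in the proof of Lemma~\ref{lem:examples}, this $r\times r$ block is expanding.
So every intermediate space is a non-compression point.
\end{proof}

\section{Further questions}\label{sec:questions}

Our results leave the components of $\Fk$ undetermined for $r\geq6$ and $2\leq k<\nu(n,r)$.
For $k\geq3$, Theorem~\ref{thm:hilbert} suggests that no simple list exists for all $n$.
The Hilbert schemes of points in $\PP^2$ are irreducible, so this obstacle is absent for nets.

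\begin{question}
What are the irreducible components of $\fano{2}{\SD_n^n}$?
Is their number bounded by a polynomial in $n$?
\end{question}

We have not treated alternating matrices.
The analogue of Lemma~\ref{lem:products} fails there: the direct sum of two full spaces of alternating matrices of odd size at least $3$ has kernels that span the whole space, and yet it has many members of rank two.

\begin{question}
What is the largest dimension of a non-compression space of alternating $n\times n$ matrices of rank less than $r$?
\end{question}

\end{document}
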